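\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ub}{\bar u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Confinement and power-law avalanches for stochastic porous media equations on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
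\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract:} We determine how far a compactly supported solution of $dX-\Delta\Psi(X)dt\ni XdW$ on $\R^d$ ever spreads, when $W$ is a spatially homogeneous Wiener process with smooth covariance of finite range. The diffusivity $\Psi$ is a maximal monotone graph which degenerates at zero and may have jumps and flat parts. In every dimension, and however weak the noise, the support stays in a bounded random set for all times. If $\Psi(r)$ grows like $r^m$, $m>1$, the radius of this set exceeds $R$ with probability of exact order $R^{-m/(m-1)}$ for $d=1$, $R^{-2}(\log R)^{(m-2)/(m-1)}$ for $d=2$, and $R^{-2}$ for $d\geq3$. We also find the exact order of the tail of the total activity, which is $s^{-1/2}$ for $d\geq3$. For $d\geq3$ and weak noise the result covers Zhang's discontinuous diffusivity. These equations thus produce scale-free avalanches without any tuning of parameters.

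\vspace{3mm}{\bf Keywords:} porous media equation; multiplicative noise; self-organized criticality; free boundary; critical exponents; maximal monotone graph.

\vspace{3mm}{\bf AMS 2020 Mathematics Subject Classification:} 60H15; 76S05; 35R35; 82C27
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the large time behaviour of nonnegative solutions to the multi-valued stochastic porous media equation (SPME)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&dX(t)-\Delta\Psi(X(t))dt\ni X(t)dW(t)\quad\text{in }(0,\infty)\times\R^d,\\
&X(0)=x .
\end{aligned}\right.
\end{equation}
Here $d\geq1$, the datum $x\geq0$ is bounded with compact support, the noise is of It\^o type, and $W$ is a spatially homogeneous Wiener process (see Section \ref{s2}). The graph $\Psi$ is maximal monotone, is bounded by a multiple of $r^m$ for some $m>1$, and grows at least linearly. The main examples are $\Psi(r)=r^m$ and threshold diffusivities such as Zhang's $\Psi(r)=rH(r-1)$, where $H$ is the Heaviside graph \cite{Z}. We regard the evolution as an avalanche set off by $x$. If $\eta\in\Psi(X)$ is the selection that appears in the equation, its \emph{radius} and \emph{size} are
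\[
R_*:=\sup\{|\xi|:\xi\in\supp X(t),\ t\geq0\},\qquad S:=\int_0^\infty\!\!\int_{\R^d}\eta\,d\xi dt .
\]
For a threshold diffusivity, $S$ corresponds to the number of topplings.

R\"ockner, Wu and Xie \cite{RWX}, extending \cite{BRR}, proved well-posedness for multi-valued SPMEs on transient Dirichlet spaces. A principal reason for admitting jumps in $\Psi$ is self-organized criticality (SOC) \cite{BTW}. The rigorous results on SOC for SPMEs concern absorption by the critical state \cite{BDR,RW,G15}, ergodicity \cite{N} and the passage from lattice models to the continuum \cite{BGN}. The property that defines SOC, however, is that avalanches obey power laws although no parameter has been tuned. Such laws are known for high-dimensional lattice sandpiles \cite{H}, and they are seen in the simulations of \cite{BGN}. We are not aware of a proof for an SPME.

A second line of work concerns the free boundary for $\Psi(r)=r^m$. Finite speed of propagation under linear multiplicative noise was established in \cite{BR,G13,FG}; see \cite{GSU,SU} for conservative noise. These results hold on finite time intervals. For large times the closest result is due to Lototsky \cite{L}. He showed that the support can stay bounded forever if $W$ does not depend on the space variable, in which case \eqref{eq} is a random time change of the deterministic equation. That reduction is not available when the noise decorrelates in space. The answer is also less clear then: for $\Psi(r)=r$, $d\geq3$ and weak noise, the fluctuations average out and the mass survives \cite{MSZ}.

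We answer both questions for \eqref{eq}. Almost surely $R_*<\infty$ and the mass tends to zero exponentially fast, for every $d$ and every nonzero noise. If $\Psi$ grows like $r^m$, then, up to constant factors,
\begin{equation}\label{table}
\begin{array}{c|c|c}
 &\PP(R_*>R)&\PP(S>s)\\ \hline
d=1\rule{0pt}{16pt}&R^{-\frac m{m-1}}&s^{-\frac m{3m-2}}\\[3pt]
d=2&R^{-2}(\log R)^{\frac{m-2}{m-1}}&s^{-\frac12}(\log s)^{\frac{m-2}{2m-2}}\\[3pt]
d\geq3&R^{-2}&s^{-\frac12}
\end{array}
\end{equation}
In the transient case $d\geq3$ the exponents do not depend on $\Psi$. They are those of super-Brownian motion (cf.\ \cite{I}), and they give the mean-field avalanche exponent $3/2$. In contrast with \cite{DGG}, where a square-root noise is derived heuristically from branching particles, no branching is built into \eqref{eq}.

The following heuristic explains \eqref{table}. Let $g$ be the Green function at distance one in a ball of radius $R$. The noise gathers the mass into lumps, until diffusion stops their growth at the height $\ub=g^{1/(m-1)}$. The lumps have diffusivity $g$, so they need time $R^2/g$ to cross the ball, and the variance of the mass grows at rate $\ub$ per unit mass. The mass needed for the crossing is therefore $\mm(R)=R^2\ub/g$. Since the mass is a martingale, it reaches this level with probability of order $1/\mm(R)$.

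The proof uses neither a transformation of the equation nor a comparison principle. Its core is Proposition \ref{onescale}: as long as a ball of radius $r$ holds much less mass than $\mm(r)$, only a small fraction of the expected activity takes place near its centre. This holds for all $r>0$ and on unbounded time intervals. It rests on three estimates:
\begin{itemize}
\item a concave It\^o correction on unit cubes;
\item a local version of the $H^{-1}$-estimate which underlies \cite{RWX};
\item for $d\leq2$, an $L^p$-estimate which plays maximal regularity against the lower Burkholder--Davis--Gundy (BDG) inequality.
\end{itemize}
The third gives the exact logarithmic correction in the plane. We then iterate over shrinking balls and decreasing levels. This last step follows the stochastic energy method of Fischer and Gr\"un \cite{FG}; see also \cite{K97}.

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the assumptions and the two main theorems. The local estimate, Theorem \ref{local}, is proved in Section \ref{s4}, and Theorem \ref{main} in Section \ref{s5}. Examples are given in Section \ref{s6}. The three estimates listed above are proved in the Appendix.

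\section{Notations and preliminaries}\label{s2}

We identify nonnegative functions with measures, and write $\ip\cdot\cdot$ for the integral of a product and $|\cdot|_p$ for the $L^p$-norm. For a ball $B=B(z,r)$ let $kB:=B(z,kr)$. For $j\in\mathbb Z^d$ let $I_j$ be the half-open unit cube centred at $j$, and $3I_j$ the concentric cube of side $3$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $d$, $m$, $\Psi$ and the noise. A \emph{cutoff for $B(z,r)$ of width $h$} is a smooth $\varphi$ with $1_{B(z,r)}\leq\varphi\leq1_{B(z,r+h)}$, $|\nabla\varphi|\lesssim h^{-1}$ and $|\nabla^2\varphi|\lesssim h^{-2}$.

\subsection{The noise}
Fix $q\in C_c^\infty(\R^d)$ with $q\geq0$ and $q\not\equiv0$. Let $(f_k)$ be an orthonormal basis of $L^2(\R^d)$, and let $(\beta_k)$ be independent Brownian motions with respect to a normal filtration. Put $e_k:=q*f_k$ and $W:=\sum_ke_k\beta_k$. Then
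\[
\sum_ke_k(\xi)e_k(\zeta)=Q(\xi-\zeta),\qquad Q(\xi):=\int q(\xi+\zeta)q(\zeta)d\zeta\geq0 .
\]
A dilation of space multiplies $\Psi$, $R_*$ and $S$ by constants and preserves the assumptions below. So we may and do assume that $Q>0$ on $[-3,3]^d$. For every measure $u\geq0$ we then have
\begin{equation}\label{Qcell}
\ip u{Q*u}\asymp\sum_ju(I_j)^2 .
\end{equation}

\subsection{Truncated Green kernels}
Let $G$ be the fundamental solution of $-\Delta$. Fix a smooth radial probability density $\rho$ supported in $\{\frac12\leq|\xi|\leq1\}$, and set $\rho_s:=s^{-d}\rho(\cdot/s)$. By Newton's theorem,
\[
K_s(\xi):=(G-G*\rho_s)(\xi)=\int\big(G(\xi)-G(\zeta)\big)^+\rho_s(\zeta)d\zeta .
\]
Hence $K_s\geq0$, $K_s\leq G$ if $d\geq3$, and
\begin{equation}\label{K}
-\Delta K_s=\delta_0-\rho_s,\qquad s^{-1}K_s(\xi)+|\nabla K_s(\xi)|\lesssim|\xi|^{1-d}1_{\{|\xi|\leq s\}} .
\end{equation}
Define $g(r):=1$ for $r\leq1$, and for $r\geq1$
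\[
g(r):=r\quad(d=1),\qquad g(r):=1+\log r\quad(d=2),\qquad g(r):=1\quad(d\geq3).
\]
On every bounded set, $K_s(\xi)\lesssim g(s)+|\xi|^{1-d}$ uniformly in $s$.

\section{Assumptions and main results}\label{s3}

Throughout, $x\in L^\infty(\R^d)$ is nonnegative, nonzero and compactly supported. Since only nonnegative solutions occur, we set $\Psi(r)=\{0\}$ for $r\leq0$.

\medskip\noindent\textbf{(H1)} $\Psi$ is a maximal monotone graph. There are $m>1$ and $C_0,c_0,r_0>0$ such that every $\eta\in\Psi(r)$ satisfies $\eta\leq C_0r^m$ if $r\geq0$, and $\eta\geq c_0r$ if $r\geq r_0$.

\medskip\noindent\textbf{(H2)} If $d\leq2$, then $\liminf_{r\to\infty}r^{-m}\inf\Psi(r)>0$. If $d\geq3$, then
\[
\liminf_{r\to\infty}r^{-1}\inf\Psi(r)>\kappa:=\tfrac12\int GQ\,d\xi .
\]

Assumption \textbf{(H2)} is needed only for the lower bounds. In all dimensions it holds for every noise if $\Psi$ grows like $r^m$. With $m$ from \textbf{(H1)}, put
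\[
\ub(r):=g(r)^{\frac1{m-1}},\qquad \mm(r):=(r\vee1)^2\,\frac{\ub(r)}{g(r)} .
\]
Note that $\mm(2r)\asymp\mm(r)$, and that $1/\mm(R)$ has the order shown in the middle column of \eqref{table}.

\begin{definition}\label{def}
Let $\cO$ be an open ball containing $\supp x$, and let $\tau$ be a stopping time. A nonnegative adapted process $X$ \emph{solves \eqref{eq} in $\cO$ up to $\tau$} if $X(\cdot\wedge\tau)$ is continuous in $H^{-1}(\cO)$, $\E\int_0^{\tau\wedge T}|X|_{2m}^{2m}dt<\infty$ for all $T<\infty$, and there is a predictable $\eta$, with $\eta\in\Psi(X)$ a.e., such that
\begin{equation}\label{weak}
\ip{X(t)}\varphi=\ip x\varphi+\int_0^t\ip\eta{\Delta\varphi}ds+\sum_k\int_0^t\ip X{e_k\varphi}d\beta_k
\end{equation}
for all $t\leq\tau$ and all $\varphi\in C^\infty(\overline\cO)$ vanishing on $\partial\cO$. Each $X(t)$ is then a Radon measure, and we put
\[
T_R:=\inf\{t\geq0:X(t)\text{ charges }\{|\xi|>R\}\}.
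\]
A \emph{solution on $\R^d$} is a measure-valued process which, for all large $R$, solves \eqref{eq} in $B(0,2R)$ up to $T_R$, and for which $T_R\to\infty$ a.s.
\end{definition}

By \textbf{(H1)}, $\eta$ is square integrable on bounded time intervals, and $\eta=0$ where $X=0$. The martingale in \eqref{weak} has quadratic variation $\int\ip{\varphi X}{Q*(\varphi X)}dt$. We write $M(t):=X(t)(\R^d)$ for the mass.

\begin{theorem}\label{main}
Assume \textbf{(H1)}.

\textbf{(i)} Equation \eqref{eq} has a unique solution on $\R^d$. Almost surely, $R_*<\infty$ and $\limsup_{t\to\infty}t^{-1}\log M(t)<0$. There is a constant $C$, independent of $x$, such that
\begin{equation}\label{upper}
\PP(R_*>R)\leq C\,|x|_1/\mm(R)\qquad\text{if }R\geq C\text{ and }\supp x\subset B(0,R/2).
\end{equation}

\textbf{(ii)} Assume also \textbf{(H2)}. For all large $R$ and $s$, the probabilities $\PP(R_*>R)$ and $\PP(S>s)$ are bounded above and below by positive multiples, depending on $x$, of the functions in \eqref{table}.
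\end{theorem}

The upper bounds come from the following local estimate, which involves no time horizon.

\begin{theorem}\label{local}
Assume \textbf{(H1)}, and let $X$ solve \eqref{eq} in $\cO$ up to $\tau$. Let $B$ be a ball of radius $r\geq1$ such that $\overline{2B}\subset\cO$ and $x=0$ on $2B$. Then
\[
\PP\big(X(t)(B)>0\text{ for some finite }t\leq\tau\big)\lesssim\frac1{r^2\mm(r)}\,\E\int_0^\tau\!\!\int_{2B}\eta\,d\xi dt .
\]
\end{theorem}

\section{Proof of Theorem \ref{local}}\label{s4}

By monotone convergence we may assume that $\tau$ is bounded. Fix
\begin{equation}\label{p}
p:=1+\min\Big\{\frac1{2d},\ \frac1{2m},\ \frac{m-1}{6d+2}\Big\}.
\end{equation}
In this section the closures of all balls lie in $\cO$. For a ball $B$ put $Z_j^B(t):=X(t)(B\cap I_j)$, and define the finite quantities
\begin{align*}
N(B)&:=\E\int_0^\tau\!\!\int_B\eta\,d\xi dt,& A(B)&:=\E\int_0^\tau\!\!\int_BX\eta\,d\xi dt,\\
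\nu_*(B)&:=\E\int_0^\tau\sum_j(Z^B_j\wedge1)^pdt,& \nu_i(B)&:=\E\int_0^\tau\sum_j(Z_j^B)^idt\quad(i=p,2).
\end{align*}
The next three lemmas are proved in the Appendix. In each of them $B=B(z,r)$.

\begin{lemma}\label{cells}
If $B'=B(z,r+h)$, then $\nu_*(B)\lesssim(1+h^{-2})N(B')+x(B')$.
\end{lemma}

Let $w$ be a cutoff for $B$ of width $h$, and put $\omega(\xi,\zeta):=\frac12(w(\xi)+w(\zeta))$. For $0<s\leq h$ define
\begin{align}
\cD_s&:=\tfrac12\iint\rho_s(\xi-\zeta)\,\omega\,\big(\eta(\xi)-\eta(\zeta)\big)\big(X(\xi)-X(\zeta)\big)d\xi d\zeta\label{D1}\\
&\phantom{:}=\iint\rho_s(\xi-\zeta)\,\omega\,\eta(\xi)\big(X(\xi)-X(\zeta)\big)d\xi d\zeta.\label{D2}
\end{align}
The integrand in \eqref{D1} is nonnegative because $\Psi$ is monotone.

\begin{lemma}\label{energy}
Let $B'=B(z,r+3h)$ and $u=X1_{B'}$. Then
\begin{equation}\label{en1}
\E\int_0^\tau\cD_sdt\leq\tfrac12\ip{u(0)}{K_s*u(0)}+C\frac shA(B')+\tfrac12\E\int_0^\tau\ip u{(K_sQ)*u}dt .
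\end{equation}
For every $\sigma\in(0,1]$, the last term is at most a constant times
\begin{equation}\label{en2}
\sigma A(B')+\sigma^{1/2}\nu_*(B')+1_{\{s>\sigma\}}\big(g(s)+\sigma^{1-d}\big)\nu_2(B').
\end{equation}
\end{lemma}

\begin{lemma}\label{Lp}
Let $d\leq2$, $r\geq1$ and $g=g(r)$. Let $V=\ip X\varphi$, where $\varphi$ is a cutoff for $B$ of width $r$. Then
\[
\nu_p(B)\lesssim g^{-p}\,\E\int_0^\tau\!\!\int_{2B}\eta^pd\xi dt+g^{-1}\sum_{t\in\{0,\tau\}}\big(r^2\E V(t)\big)^{2-p}\big(g\,\E V(t)^2\big)^{p-1}.
\]
\end{lemma}

We combine them into an estimate on a single scale.

\begin{proposition}\label{onescale}
There is $\alpha>0$ with the following property. Let $B=B(z,r)$ with $r>0$, and let $\delta\in(0,1]$. If $x=0$ on $8B$ and $X(t)(8B)\leq\delta\mm(r)$ for all $t\leq\tau$, then
\[
N(B)\lesssim(r\wedge1)^{-d-3}\,\delta^\alpha N(8B).
\]
\end{proposition}

\begin{proof}
Write $a=r\wedge1$ and $N=N(8B)$, and let $g,\ub,\mm$ stand for their values at $r$. We have $\ub\geq1$, $r^{-2}\mm=a^{-2}\ub/g$ and $r^{-d}\mm\leq a^{-d}\ub$.

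\emph{Step 1: the mass.} Let $\varphi$ be a cutoff for $7B$ of width $r$, and $V=\ip X\varphi$. Then $V(0)=0$ and $0\leq V\leq\delta\mm$. By \eqref{weak} and It\^o's formula,
\[
\E V(\tau)\lesssim r^{-2}N,\qquad \E\langle V\rangle_\tau=\E V(\tau)^2-2\E\int_0^\tau V\ip\eta{\Delta\varphi}dt\lesssim\delta\mm r^{-2}N .
\]
Together with \eqref{Qcell} and Lemma \ref{cells} this gives
\begin{equation}\label{st1}
\nu_2(7B)+\E V(\tau)^2\lesssim\delta a^{-2}\frac\ub gN,\qquad\nu_*(7B)\lesssim a^{-2}N .
\end{equation}

\emph{Step 2: the energy.} Let $6r\leq r'<r''\leq7r$, and write $A(r')$ for $A(B(z,r'))$. We apply Lemma \ref{energy} to $B(z,r')$ with $h=(r''-r')/3$, $s=\ep h$ and $\sigma=\ep\delta^{1/d}$, where $\ep$ is a small constant. By \eqref{D2} and the bound on the mass,
\[
\cD_s\geq\tfrac12\int_{B(z,r')}X\eta\,d\xi-Cs^{-d}\delta\mm\int_{8B}\eta\,d\xi .
\]
Using \eqref{st1} and choosing $\ep$ small enough, we obtain
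\[
A(r')\leq\tfrac12A(r'')+C\Big(\frac r{r''-r'}\Big)^da^{-d-2}\delta^{\frac1{2d}}\ub N .
\]
Iterating along the radii $(7-\vartheta^i)r$, $i\geq0$, where $\vartheta^d=3/4$, yields
\begin{equation}\label{st2}
A(6B)\lesssim a^{-d-2}\delta^{\frac1{2d}}\ub N .
\end{equation}

\emph{Step 3: the $p$-th moment.} We claim that
\begin{equation}\label{st3}
\nu_p(3B)\lesssim a^{-2}\ub^{\,p-m}N .
\end{equation}
If $r\leq1$ or $d\geq3$, then $g=\ub=1$, and \eqref{st3} follows from \eqref{st1} because $Z^p\leq(Z\wedge1)^p+Z^2$. Otherwise $a=1$, and we apply Lemma \ref{Lp} to $3B$. By \textbf{(H1)} and \eqref{p},
\begin{equation}\label{etap}
g^{-p}\eta^p\lesssim\ub^{\,p-m}\,\eta\,(X/\ub)^{m(p-1)},\qquad m(p-1)\leq\tfrac12 .
\end{equation}
So the first term in Lemma \ref{Lp} is $\lesssim\ub^{\,p-m}(N+A(6B)/\ub)\lesssim\ub^{\,p-m}N$. By Step 1 the second is $\lesssim g^{-1}N^{2-p}(\ub N)^{p-1}=\ub^{\,p-m}N$. This proves \eqref{st3}.

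\emph{Step 4: decomposition into levels.} Put $\theta:=(\eta/C_0)^{1/m}$, so that $\theta\leq X$. Let $\lambda\in(0,1]$. The set $\{\theta>\lambda\ub\}$ contributes at most $A(B)/(\lambda\ub)$ to $N(B)$. The rest of $\{\eta>0\}\cap B$ is the union of the sets
\[
E_\ell:=\{\xi\in B:\ell\ub/2<\theta(\xi)\leq\ell\ub\},\qquad\ell=2^{-i}\lambda,\quad i\geq0.
\]
Let $\tilde Z_j:=X(3B\cap3I_j)$. At a given time and level $\ell$, call $I_j$ \emph{heavy} if $\tilde Z_j\geq\ell^{3d+1}\ub$, and \emph{light} otherwise.

For a heavy cube, $\eta\leq C_0\theta^{m-1}X$ and \eqref{p} give
\[
\int_{E_\ell\cap I_j}\eta\,d\xi\lesssim(\ell\ub)^{m-1}\tilde Z_j\leq(\ell\ub)^{m-1}(\ell^{3d+1}\ub)^{1-p}\tilde Z_j^p\leq\ub^{\,m-p}\ell^{\frac{m-1}2}\tilde Z_j^p .
\]
By \eqref{st3}, the heavy cubes of all levels contribute $\lesssim a^{-2}\lambda^{(m-1)/2}N$.

Let $E'_\ell$ be the part of $E_\ell$ that lies in light cubes. Put $s=C_1\ell^3$, where $C_1^d=8|\rho|_\infty$, and assume for the moment that $C_1\lambda^3\leq a/2$. If $\xi\in E_\ell'\cap I_j$, then $B(\xi,s)\subset3B\cap3I_j$, and hence $(\rho_s*X)(\xi)\leq\ell\ub/8$. By Markov's inequality, the points $\zeta$ with $X(\zeta)\leq\ell\ub/4$ have measure at least $\frac12$ under $\rho_s(\xi-\zeta)d\zeta$. For such $\zeta$,
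\[
X(\xi)-X(\zeta)\geq\ell\ub/4,\qquad\eta(\zeta)\leq C_0(\ell\ub/4)^m\leq2^{-m}\eta(\xi).
\]
Let $w$ be a cutoff for $B$ of width $h=r/2$. Then \eqref{D1} shows that $\cD_s\gtrsim\ell\ub\int_{E'_\ell}\eta\,d\xi$. Lemma \ref{energy} with $\sigma=s$, together with \eqref{st1} and \eqref{st2}, yields
\[
\E\int_0^\tau\!\!\int_{E'_\ell}\eta\,d\xi dt\lesssim\frac1{\ell\ub}\Big(\frac saA(3B)+s^{1/2}\nu_*(3B)\Big)\lesssim a^{-d-3}\ell^{1/2}N .
\]

Summing all contributions, we find, with $b:=\frac12\min\{1,m-1\}$,
\[
N(B)\lesssim a^{-d-3}\big(\lambda^{-1}\delta^{\frac1{2d}}+\lambda^b\big)N .
\]
If $C_1\lambda^3>a/2$, then $\lambda^b\gtrsim a$ and this inequality is trivial. The choice $\lambda=\delta^{1/(4d)}$ proves the proposition with $\alpha=b/(4d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $B=B(z,r)$. For $k\geq0$ and a constant $\delta\in(0,1]$ to be chosen, put
\[
B_k:=(1+2^{-k})B,\qquad h_k:=2^{-k-5}r,\qquad y_k:=\delta(h_k\wedge1)^{\frac{d+3}\alpha}\mm(h_k).
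\]
The radii of $B_k$ and $B_{k+1}$ differ by $16h_k$. Let $B_k'$ be the concentric ball halfway between them, $\varphi_k$ a cutoff for $B_k'$ of width $8h_k$, and $V_k:=\ip X{\varphi_k}$. Define $\tau_{-1}:=\tau$ and
\[
\tau_k:=\tau_{k-1}\wedge\inf\{t:V_k(t)\geq y_k\},\qquad n_k:=\E\int_0^{\tau_k}\!\!\int_{B_k}\eta\,d\xi dt .
\]
Cover $B_{k+1}$ by balls of radius $h_k$, centred in $B_{k+1}$, whose eightfold dilates have overlap bounded in terms of $d$. These dilates lie in $B_k'$, so up to time $\tau_k$ each has mass at most $y_k$. Applying Proposition \ref{onescale} with the stopping time $\tau_k$ and summing gives
\[
n_{k+1}\leq C_2\delta^\alpha n_k .
\]
Since $V_k$ is continuous and $V_k(0)=0$, we also have
\[
\PP(\tau_k<\tau_{k-1})\leq\frac{\E V_k(\tau_k)}{y_k}\lesssim\frac{n_k}{h_k^2y_k}.
\]
As $r\geq1$ and $\mm$ is doubling, $h_k^2y_k\gtrsim\delta2^{-Lk}r^2\mm(r)$ with $L$ independent of $\delta$. Fix $\delta$ such that $C_2\delta^\alpha\leq2^{-L-1}$. Then
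\[
\sum_k\PP(\tau_k<\tau_{k-1})\lesssim\frac{n_0}{r^2\mm(r)}\leq\frac{N(2B)}{r^2\mm(r)} .
\]
If none of these events occurs, then $X(t)(B)\leq V_k(t)\leq y_k$ for all $t\leq\tau$ and all $k$. Since $y_k\to0$, this means that $X(t)(B)=0$ for all $t\leq\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Existence, uniqueness and confinement}

\begin{lemma}\label{dir}
In every ball $\cO\supset\supp x$ there is a solution up to $\tau=\infty$. Any solution in $\cO$ up to a stopping time agrees with it up to that time.
\end{lemma}

\begin{proof}
We apply \cite[Theorem 3.1]{RWX} to the Dirichlet Laplacian on $\cO$. Its form is local and transient, and the state space of that theorem is $H^{-1}(\cO)$. The theorem requires $\Psi$ to be maximal monotone with growth of order $m$, and $u\mapsto(e_ku)_k$ to be bounded from $H^{-1}$ to $\ell^2(H^{-1})$, from $L^2$ to $L^2(\cO;\ell^2)$, and from $L^{2m}$ to $L^{2m}(\cO;\ell^2)$. (The family of $H^{-1}$-norms used there is uniformly equivalent on $\cO$, by Poincar\'e's inequality.) The last two bounds hold because $\sum_ke_k^2=Q(0)$. The first holds because $\sum_k\|e_k\|^2_{C^1(\overline\cO)}<\infty$, which follows from $\sum_k|\partial^\gamma e_k|^2=|\partial^\gamma q|_2^2$ and Sobolev's embedding. For every $T$ we obtain a unique solution in
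\[
L^2\big(\Omega;C([0,T];H^{-1})\big)\cap L^\infty\big(0,T;L^{2m}(\Omega\times\cO)\big).
\]

By \cite[Section 5]{RWX}, this solution is the limit in the first space of the solutions $X_\lambda$ for the diffusivities $\Psi_\lambda+\lambda I$, where $\Psi_\lambda$ is the Yosida approximation. These diffusivities are Lipschitz with slope at least $\lambda$, so the usual $L^2$-estimate gives $X_\lambda\in L^2(\Omega\times(0,T);H^1_0)$. It\^o's formula for $|X_\lambda^-|_2^2$ (see \cite{K13}) gives $\E|X^-_\lambda(t)|_2^2\leq Q(0)\int_0^t\E|X_\lambda^-|_2^2ds$. Hence $X_\lambda\geq0$, and so $X\geq0$.

For two solutions up to $\tau$, apply It\^o's formula \cite[Theorem 4.2.5]{LR} in $L^2\subset H^{-1}$ to the squared $H^{-1}$-norm of their difference, stopped at $\tau$. The drift term is nonpositive by monotonicity, and Gronwall's lemma shows that they agree.
\end{proof}

\begin{lemma}\label{exit}
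Let $R\geq8$, $R'\geq2R$ and $\supp x\subset B(0,R/2)$. If $X$ solves \eqref{eq} in $B(0,R')$ up to $\tau$, then
\[
\PP(T_R<\tau)\lesssim\frac1{R^2\mm(R)}\,\E\int_0^\tau\!\!\int_{B(0,R)}\eta\,d\xi dt .
\]
\end{lemma}

\begin{proof}
Let $\mathcal A:=\{\xi:\big||\xi|-\frac34R\big|<R/16\}$, and let $\tau'$ be the minimum of $\tau$ and the first time at which $X$ charges $\mathcal A$. Cover $\mathcal A$ by a bounded number of balls of radius $R/8$ centred on $\{|\xi|=\frac34R\}$. By Theorem \ref{local}, $\PP(\tau'<\tau)$ satisfies the claimed bound.

Let $\psi\geq0$ be smooth, equal to $0$ on the inner side of $\mathcal A$ and to $R'^2-|\xi|^2$ on its outer side. Then $\Delta\psi\leq0$ off $\mathcal A$, while $\eta=0$ on $\mathcal A$ before $\tau'$. So $\ip{X(\cdot\wedge\tau')}\psi$ is a nonnegative supermartingale starting at zero, and it vanishes. Hence $\{T_R<\tau\}\subset\{\tau'<\tau\}$ a.s.
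\end{proof}

Let $X^R$ be the solution in $B(0,2R)$ from Lemma \ref{dir}. Testing with $4R^2-|\xi|^2$ gives $\E\int_0^\infty\!\int\eta\,d\xi dt\leq2R^2|x|_1/d$. By Lemma \ref{exit}, the support of $X^R$ leaves $\overline{B(0,R)}$ with probability at most $C|x|_1/\mm(R)$.

Until it leaves $\overline{B(0,R)}$, a solution in one ball containing this set is a solution in every other such ball. By Lemma \ref{dir}, for $R'>R$ the processes $X^R$ and $X^{R'}$ therefore have the same exit time $T_R$ and agree up to it. Since $\mm(R)\to\infty$, they patch together to a solution $X$ on $\R^d$, and every solution on $\R^d$ equals $X$. As $\{R_*>R\}=\{T_R<\infty\}$, we have proved \eqref{upper} and $R_*<\infty$ a.s.

The mass $M$ is a local martingale with $d\langle M\rangle=\ip X{Q*X}dt$. By \eqref{Qcell} and the Cauchy--Schwarz inequality,
\[
c(1+R_*)^{-d}M^2\leq\ip X{Q*X}\leq Q(0)M^2 .
\]
Thus $M=|x|_1\exp(Y-\frac12\langle Y\rangle)$ for a continuous martingale $Y$ with $\langle Y\rangle_t\geq c(1+R_*)^{-d}t$. Since $Y_t/\langle Y\rangle_t\to0$, the mass decays exponentially. This proves (i).

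\subsection{The lower bound for the radius}

From now on constants may depend on $x$. We increase $r_0$ so that, for $r\geq r_0$ and $\eta\in\Psi(r)$, we have $\eta\gtrsim r^m$ if $d\leq2$, and $\eta\geq\kappa'r$ with some $\kappa'>\kappa$ if $d\geq3$.

Let $R$ be large, $T<\infty$ and $\tau:=T_R\wedge T$. Up to $\tau$, $X$ solves \eqref{eq} in every ball containing $\overline{B(0,R)}$, and $N,A,\nu_*,\nu_p,\nu_2$ take the same values on all such balls. Write $g=g(R)$ and $\ub=\ub(R)$. Testing with $R^2-|\xi|^2$ and applying Lemma \ref{cells}, we get
\begin{equation}\label{NR}
N\leq R^2|x|_1/(2d),\qquad\nu_*\lesssim R^2 .
\end{equation}
Use Lemma \ref{energy} with $B=B(0,7R)$ and $s=5R$, and let $h\to\infty$. Since $\rho_s$ vanishes on $\overline{B(0,2R)}$, \eqref{D2} reads $\cD_s=\ip X\eta$. Hence
\begin{equation}\label{AR}
A\leq Cg+\tfrac12\E\int_0^\tau\ip X{(K_{5R}Q)*X}dt .
\end{equation}
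We claim that, uniformly in $T$,
\begin{equation}\label{second}
\E M(\tau)^2\lesssim\mm(R).
\end{equation}

\emph{The case $d\geq3$.} Here $K_{5R}\leq G$. The kernel $GQ$ is positive definite and has integral $2\kappa$. Write $X=X'+v$ with $X':=X1_{\{X\geq r_0\}}$. Then $\kappa'|X'|_2^2\leq\ip X\eta$ and $v(I_j)\lesssim Z_j\wedge1$, where $Z_j:=X(I_j)$. By \eqref{near} in the Appendix with $\sigma=1$,
\[
\tfrac12\ip X{(GQ)*X}\leq(1+\ep)\kappa|X'|_2^2+C_\ep\sum_j(Z_j\wedge1)^p .
\]
Choose $\ep$ with $(1+\ep)\kappa<\kappa'$. Then \eqref{NR} and \eqref{AR} give $A\lesssim R^2$. Consequently
\[
\E M(\tau)^2=|x|_1^2+\E\int_0^\tau\ip X{Q*X}dt\lesssim1+A+\nu_*\lesssim R^2 .
\]

\emph{The case $d\leq2$.} Put $\Lambda:=g\,\E M(\tau)^2$, which is finite. By \eqref{Qcell}, $\Lambda\asymp g+g\nu_2$. From \eqref{AR}, \eqref{NR} and \eqref{en2} with a small fixed $\sigma$, we obtain $A\lesssim R^2+\Lambda$. Apply Lemma \ref{Lp} to $B(0,2R)$, so that $V=M$. By \eqref{etap} and Young's inequality, for every $\ep\in(0,1)$,
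\[
\nu_p\lesssim\ub^{\,p-m}\Big(C_\ep N+\ep\frac A\ub+R^{2(2-p)}\Big(\frac\Lambda\ub\Big)^{p-1}\Big)\lesssim\ub^{\,p-m}\Big(C_\ep R^2+\ep\frac\Lambda\ub\Big).
\]
Let $L\geq2r_0$. If $Z_j>L\ub$, then at least half of the mass in $I_j$ lies in $\{X\geq r_0\}$, and Jensen's inequality gives $Z_j^{m+1}\lesssim\int_{I_j}X\eta\,d\xi$. Therefore
\[
\nu_2\lesssim(L\ub)^{2-p}\nu_p+(L\ub)^{1-m}A .
\]
Since $g=\ub^{\,m-1}$, these bounds combine to
\[
\Lambda\lesssim g+L^{2-p}\big(C_\ep\ub R^2+\ep\Lambda\big)+L^{1-m}(R^2+\Lambda),
\]
with an implied constant independent of $L$ and $\ep$. Choosing first $L$ large and then $\ep$ small, we get $\Lambda\lesssim\ub R^2$. This is \eqref{second}.

By \eqref{second}, the martingale $M(\cdot\wedge T_R)$ is bounded in $L^2$. By (i), its limit vanishes on $\{T_R=\infty\}$. Hence
\[
|x|_1=\E\big[M(T_R)1_{\{T_R<\infty\}}\big]\lesssim\mm(R)^{1/2}\,\PP(R_*>R)^{1/2}.
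\]
Together with \eqref{upper}, this shows that $\PP(R_*>R)\asymp1/\mm(R)$.

\subsection{The size}

Let $F(s)$ be the function in the last column of \eqref{table}. It is regularly varying with an index $-\gamma\in(-1,0)$, and $F(s)\asymp1/\mm(R)$ when $s=R^2\mm(R)$. For such $s$, \eqref{upper} and the first bound in \eqref{NR} give
\[
\PP(S>s)\leq\PP(T_R<\infty)+\frac1s\,\E\int_0^{T_R}\!\!\int\eta\,d\xi dt\lesssim F(s).
\]
By Karamata's theorem, $\E[S\wedge\ep s]\leq C\ep^{1-\gamma}sF(s)$ for $s\geq s_0(\ep)$, with $C$ independent of $\ep$.

Let $\tau$ be the first time at which $\int_0^t\!\int\eta$ reaches $\ep s$. Apply Lemma \ref{exit} in $B(0,2n)$ with the stopping time $\tau\wedge T_n$, and let $n\to\infty$. This gives $\PP(T_R<\tau)\lesssim s^{-1}\E[S\wedge\ep s]$. On $\{\tau\leq T_R<\infty\}$ we have $S\geq\ep s$. Hence
\[
\PP(S\geq\ep s)\geq\PP(T_R<\infty)-\PP(T_R<\tau)\geq(c-C\ep^{1-\gamma})F(s).
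\]
Fixing a small $\ep$ proves the lower bound for the size, and completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Applications}\label{s6}

\begin{example}\textbf{(The porous medium equation)}
For $\Psi(r)=r^m$, $m>1$, both assumptions hold for every $d$ and every noise. The deterministic solution reaches every point of $\R^d$. An arbitrarily weak noise confines it to a bounded set, with the tails \eqref{table}. In particular, for $m>1$ there is no analogue of the weak disorder phase of \cite{MSZ} for compactly supported data.
\end{example}

\begin{example}\textbf{(Non-continuous and threshold diffusivities)}
The same conclusions hold for $\Psi(r)=r^mH(r-1)$, for $\Psi(r)=((r-1)^+)^m$, and for the first concrete graph of \cite[Example 6.1]{RWX}, whenever $m>1$. Thresholds, jumps and flat parts affect only the constants.
\end{example}

\begin{example}\textbf{(The Zhang and Stefan diffusivities)}
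Let $\Psi(r)=rH(r-1)$ or $\Psi(r)=(r-1)^+$. Then \textbf{(H1)} holds with every $m>1$, so the avalanche is bounded for every $d$ and every noise. If $d\geq3$ and $\int GQ\,d\xi<2$, then \textbf{(H2)} holds, and
\[
\PP(R_*>R)\asymp R^{-2},\qquad\PP(S>s)\asymp s^{-1/2}.
\]
The model is thus critical on a whole interval of noise strengths. Transience is essential for these laws. Taking $m$ close to $1$ in \eqref{upper} shows that, for every $K$, $\PP(R_*>R)$ is $O(R^{-K})$ if $d=1$ and $O(R^{-2}(\log R)^{-K})$ if $d=2$.
\end{example}

\begin{remark}
Our noise vanishes at the empty state, as in \cite[Example 6.2]{RWX}. The models of \cite{BDR,G15}, where it vanishes at the threshold, and of \cite{BGN,N}, where it is additive, are different and are not covered. Neither is the bounded diffusivity $H(r-1)$. We do not determine the constants in \eqref{table} or the tail of the duration of an avalanche. Whether the rescaled solution converges to super-Brownian motion for $d\geq3$ remains open.
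\end{remark}

\section{Appendix}

\subsection{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{cells}]
Let $\varphi$ be a cutoff for $B$ of width $h$, and let $\chi_j$ be translates of one smooth function with $1_{I_j}\leq\chi_j\leq1_{3I_j}$. Put $V:=\ip X{\varphi\chi_j}\geq Z_j^B$. Since $Q>0$ on $[-3,3]^d$, we have $d\langle V\rangle\geq cV^2dt$. Define $f$ on $[0,\infty)$ by
\[
f(0)=0,\qquad f'(v)=\int_v^\infty y^{p-2}(1+y)^{-p}dy .
\]
Then $f\geq0$, and $f'$ is bounded because $p>1$. Apply It\^o's formula to $f(V+\ep)$, drop the nonnegative terminal value, and let $\ep\to0$ by Fatou's lemma. This gives
\[
\E\int_0^\tau\Big(\frac V{1+V}\Big)^pdt\lesssim x(B'\cap3I_j)+(1+h^{-2})\,\E\int_0^\tau\!\!\int_{B'\cap3I_j}\eta\,d\xi dt .
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $k_\ep(\xi,\zeta):=(K_s*\rho_\ep)(\xi-\zeta)\,\omega(\xi,\zeta)$ with $\ep<h$. This kernel is smooth, symmetric, nonnegative and supported in $B'\times B'$. Apply It\^o's formula to $\frac12\iint k_\ep X(\xi)X(\zeta)$, localize the martingale part, take expectations and drop the nonnegative terminal value. Since $X$ and $\eta$ are square integrable, we may then let $\ep\to0$. As $\omega\leq1$, the initial value and the It\^o correction are bounded by the first and the last term in \eqref{en1}. By \eqref{K} and \eqref{D2}, the drift equals
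\begin{multline*}
-\cD_s+\tfrac12\int X\eta\,(\rho_s*w-w)d\xi\\
+\iint\eta(\xi)X(\zeta)\Big(\nabla K_s(\xi-\zeta)\cdot\nabla w(\xi)+\tfrac12K_s(\xi-\zeta)\Delta w(\xi)\Big)d\xi d\zeta .
\end{multline*}
We have $|\rho_s*w-w|\lesssim(s/h)1_{B'}$. The kernel of the double integral is supported in $B'\times B'$, and it is dominated by a radial function of $\xi-\zeta$ whose integral is $\lesssim s/h$. By monotonicity,
\[
\eta(\xi)X(\zeta)+\eta(\zeta)X(\xi)\leq\eta(\xi)X(\xi)+\eta(\zeta)X(\zeta).
\]
So both error terms are $\lesssim(s/h)\int_{B'}X\eta\,d\xi$, which proves \eqref{en1}.

For \eqref{en2} we use
\[
(K_sQ)(\xi)\lesssim|\xi|^{1-d}1_{\{|\xi|\leq\sigma\}}+1_{\{s>\sigma\}}\big(g(s)+\sigma^{1-d}\big)1_{\supp Q}(\xi).
\]
The second summand produces the term with $\nu_2$. For the first, write $u=u'+v$ with $u':=u1_{\{u\geq r_0\}}$. Then
\[
u(\xi)u(\zeta)\leq u'(\xi)^2+u'(\zeta)^2+v(\xi)v(\zeta),\qquad u'^2\leq u\eta/c_0 .
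\]
So $u'$ contributes $\lesssim\sigma A(B')$. For $\xi\in I_j$ and $0\leq v\leq r_0$, splitting the integral at the radius $v(3I_j)^{1/d}$ shows that
\[
\int_{|\zeta-\xi|\leq\sigma}|\xi-\zeta|^{1-d}v(\zeta)d\zeta\lesssim\min\big\{\sigma,v(3I_j)^{1/d}\big\}\leq\sigma^{1/2}\big(v(3I_j)\wedge1\big)^{\frac1{2d}}.
\]
Since $v(I_j)\lesssim v(I_j)\wedge1$ and $p\leq1+\frac1{2d}$, it follows that
\begin{equation}\label{near}
\iint_{|\xi-\zeta|\leq\sigma}|\xi-\zeta|^{1-d}v(\xi)v(\zeta)d\xi d\zeta\lesssim\sigma^{1/2}\sum_j\big(v(I_j)\wedge1\big)^p .
\end{equation}
This gives the term with $\nu_*$.
\end{proof}

\subsection{An $L^p$-estimate in expectation}

Let $\cL:=r^{-2}-\Delta$ and $D>0$. We use maximal $L^p$-regularity for the heat equation \cite[Chapter 4]{K08}: the operator
\begin{equation}\label{mr}
f\longmapsto\int_0^tD\cL e^{-(t-s)D\cL}f(s)ds
\end{equation}
is bounded on $L^p((0,\infty)\times\R^d)$. By scaling, its norm does not depend on $r$ or $D$. We write $\|\cdot\|$ for the norm of $L^p(\Omega\times(0,\infty)\times\R^d)$.

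\begin{proof}[Proof of Lemma \ref{Lp}]
Put $Y:=\varphi X$, $U:=e^\Delta Y$ and
\[
\nu:=\E\int_0^\tau\sum_jY(I_j)^pdt .
\]
Then $\nu_p(B)\leq\nu<\infty$. By Young's inequality on $\mathbb Z^d$, $|U|_p^p\lesssim\sum_jY(I_j)^p$. We have
\[
\varphi\Delta\eta=\Delta(\varphi\eta)-2\operatorname{div}(\eta\nabla\varphi)+\eta\Delta\varphi .
\]
The operators $\Delta\cL^{-1}$, $r^{-1}\nabla\cL^{-1}$ and $r^{-2}\cL^{-1}$ are bounded on $L^p$ uniformly in $r$. Hence, for $t\leq\tau$,
\[
dU=-\cL f\,dt+e^\Delta(YdW),\qquad\text{where }|f|_p\lesssim|\eta1_{2B}|_p .
\]
Extend $U$ beyond $\tau$ by $U(t):=e^{-(t-\tau)D\cL}U(\tau)$. Duhamel's formula gives
\[
U(t)=e^{-tD\cL}U(0)+\int_0^tD\cL e^{-(t-s)D\cL}\big(U-D^{-1}f\big)(s)1_{\{s\leq\tau\}}ds+J(t).
\]
Here $J(t):=\int_0^{t\wedge\tau}k_{t-s}*(Y(s)dW(s))$, and $k_t$ is the kernel of $e^{-tD\cL}e^\Delta$. Solving for $J$ and using \eqref{mr}, we obtain
\begin{equation}\label{Jup}
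\|J\|^p\lesssim\nu+D^{-p}\,\E\int_0^\tau\!\!\int_{2B}\eta^pd\xi dt+D^{-1}\sum_{t\in\{0,\tau\}}\E\int_0^\infty|e^{-s\cL}U(t)|_p^pds .
\end{equation}
Since $Y(t)$ is a nonnegative measure of mass $V(t)$,
\begin{align*}
\int_0^\infty|e^{-s\cL}U(t)|_1ds&=r^2V(t),\\
\int_0^\infty|e^{-s\cL}U(t)|_2^2ds&\lesssim V(t)^2\int_0^\infty e^{-2s/r^2}(1+s)^{-d/2}ds\lesssim gV(t)^2 .
\end{align*}
By H\"older's inequality, each expectation in the last sum of \eqref{Jup} is therefore $\lesssim(r^2\E V(t))^{2-p}(g\,\E V(t)^2)^{p-1}$.

It remains to bound $J$ from below. Let
\[
b(t,\xi):=(1+Dt)^{-d}\,1_{\{Dt\leq r^2,\ |\xi|^2\leq1+Dt\}},\qquad\Gamma:=\int_0^{r^2/D}(1+Dt)^{-d/2}dt\asymp\frac gD .
\]
Then $k_t(\xi-\zeta)^2\gtrsim b(t,\xi-j)$ for $\zeta\in I_j$. Moreover,
\[
\int_0^\infty\sum_jb(t,\xi-j)dt\lesssim\Gamma,\qquad\int_0^\infty\!\!\int b\,d\xi dt\asymp\Gamma .
\]
Fix $(t,\xi)$. The BDG and Doob inequalities, \eqref{Qcell} and H\"older's inequality (recall that $1<p<2$) yield
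\begin{align*}
\E|J(t,\xi)|^p&\gtrsim\E\Big(\int_0^{t\wedge\tau}\sum_jb(t-s,\xi-j)\,Y(s)(I_j)^2ds\Big)^{p/2}\\
&\gtrsim\Gamma^{\frac p2-1}\,\E\int_0^{t\wedge\tau}\sum_jb(t-s,\xi-j)\,Y(s)(I_j)^pds .
\end{align*}
Integrating over $(t,\xi)$ gives $\|J\|^p\gtrsim(g/D)^{p/2}\nu$. Now take $D=\ep g$, with a constant $\ep$ so small that the term $\nu$ on the right-hand side of \eqref{Jup} can be absorbed. The lemma follows.
\end{proof}

\end{document}
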